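\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PR}{\mathbb P}
\newcommand{\AF}{\mathbb A}
\newcommand{\Le}{\mathbb L}
\newcommand{\uno}{\mathbf 1}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cP}{\mathscr P}
\newcommand{\cV}{\mathscr V}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Motives and cycles on threefolds over a base]
{Motives and representability of algebraic cycles on threefolds over a base}
\author{Claude}
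\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider flat projective families of threefolds with regular total space
and arbitrary singular fibres. The base has any dimension and is defined over
a perfect field or over $\mathbb Z$. We prove that zero-cycles on the generic
fibre are representable if and only if the relative Chow motive is a sum of
twisted intermediate extensions of Artin and Picard motives, and of motives of
dimension $3-e$ attached to points of codimension $e>0$. When the base is a
point this is the theorem of Gorchinskiy and Guletski\u\i. Over a field it
lifts the decomposition theorem and the relative hard Lefschetz theorem to
Chow motives, in particular for flat families of Fano threefolds. We also show
that, over a field, a flat family of arbitrary threefolds has a relative
Chow--K\"unneth decomposition satisfying hard Lefschetz if and only if its
generic fibre has one.
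\end{abstract}

\maketitle

\section{Introduction}

A variety with small Chow groups is expected to have a simple motive. In
dimension three the basic result of this kind is due to Gorchinskiy and
Guletski\u\i, \cite[Theorem 8]{GG}. It says that zero-cycles on a smooth
projective threefold over an algebraically closed field are representable
exactly when its motive is a sum of Lefschetz motives and twisted Picard
motives. Vial extended this to varieties of any dimension, see \cite{Vi1},
\cite{Vi2}. The threefolds in question, Fano threefolds above all, come in
families, and these families degenerate. The right statement for a family is
predicted by the conjecture of Corti and Hanamura, \cite{CH}, according to
which the decomposition theorem of \cite{BBD} comes from a decomposition of
the relative Chow motive.

Our aim is to prove the theorem of \cite{GG} over a base, with the singular
fibres included. Let $X\to B$ be a projective family of threefolds with $X$
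regular, where $B$ is quasi-projective over a perfect field or over $\ZZ$. We
show that representability of zero-cycles on the generic fibre alone is
equivalent to a complete decomposition of the motive $M(X/B)$ (Theorem
\ref{t-main}). Its summands are the intermediate extensions of the seven
motives found in \cite{GG}, together with summands of motives of surfaces,
curves and points, placed in codimensions $1$, $2$ and $3$ in $B$. Nothing is
assumed about the dimension or the singularities of $B$, the discriminant, or
the singularities of the fibres. Over a field the summands realize to the
intersection complexes of the decomposition theorem and satisfy hard
Lefschetz. We then drop the hypothesis on zero-cycles, and prove that a family
of threefolds over a field has a relative Chow--K\"unneth decomposition
satisfying hard Lefschetz as soon as its generic fibre does (Theorem
\ref{t-lefschetz}). Both arguments give results in every relative dimension,
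see Corollary \ref{c-all} and Theorem \ref{t-concrete}.

The closest earlier results on singular fibres are the following. Motivic
decompositions were constructed by de Cataldo and Migliorini for semismall
maps, \cite{dCM1}, by M\"uller-Stach and Saito when the total space is a
complex threefold, \cite{MSS}, and by Cavicchi, D\'eglise and Nagel for
certain families with Tate fibres, \cite{CDN}. Rastogi and Vaish lift the
intersection complex of a threefold to a Chow motive, \cite{RV}. Modulo
homological equivalence, the Lefschetz property is known to pass from the
generic fibre to the family when all intersection complexes have full support,
\cite{ACLS}. We take the notion of intermediate extension of a Chow motive,
and the use of weights and radicals in handling it, from Wildeshaus,
\cite{Wil}. His existence theorem needs finite-dimensional motives, in the
sense of \cite{Kim}, along the boundary. These are not available here, since
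the motive of a surface of general type can occur in a degeneration of $\PR^3$.
The point of our proof is that one only has to control the intersection form
of a fibre, in the sense of \cite{dCM2}. For threefolds, outside codimension
one on the base, this form is a cycle of dimension at most one, and so it
factors through a curve. In codimension one we compare $X$ with an auxiliary
family.

We do not obtain everything. Over $\ZZ$ we do not prove that the summands
realize to intersection complexes, and we do not treat the vanishing
conjectures of Murre's type which accompany the decomposition in \cite{CH}.
Some restriction on the dimension of the fibres is unavoidable at present.
Removing it would prove the K\"unneth standard conjecture for all complex
varieties, and replacing three by four would prove it for all complex
threefolds (Proposition \ref{p-sharp}).

Here is the plan. Section \ref{s-lemmas} recalls motives over a base. In
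Section \ref{s-repr} we attach to each fibre a number, its defect, which
decreases when more cycles on the fibre are representable. Section \ref{s-ext}
constructs intermediate extensions. The main theorem is stated and proved in
Section \ref{s-main}, families with an arbitrary generic fibre are studied in
Section \ref{s-lefschetz}, and the last section contains the applications.

\section{Two lemmas on motives over a base}
\label{s-lemmas}

Chow groups and motives have coefficients in $\QQ$, and motives are
contravariant. Let $\Lambda$ be a perfect field or $\ZZ$, and let $B$ be an
integral quasi-projective $\Lambda$-scheme with generic point $\eta$. For a
point $y\in B$ let $Z_y$ be its closure and let $K_y$ be the perfect closure
of its residue field. A \emph{family} is a surjective projective morphism
$f:X\to B$ with $X$ regular and connected. We write $X_y$ for its fibre over
$K_y$, and put
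$$
d=\dim X_\eta\;,\qquad c(y)=d+\codim y\;.
$$

Let $\DM(B)$ be the category of constructible Beilinson motives, and let
$\Le=\uno(-1)[-2]$. For a projective morphism $f:X\to B$ put
$M(X/B)=f_*\uno_X$, omitting $B$ when it is the spectrum of a field. If
$i:Z_y\to B$ is the inclusion, let $y^*E$ and $y^!E$ be the pull-backs of
$i^*E$ and $i^!E$ to $K_y$. They are related by the natural morphism
$$
\iota_y:y^!E\lra y^*E\;,
$$
the \emph{intersection form} of $E$ at $y$. We use the following known facts.

\smallskip
(F1) The six operations, localization, base change and absolute purity hold in
$\DM$. The category $\DM(K_y)$ is rigid, and it is the colimit of the
categories $\DM(U)$ over non-empty open $U\subset Z_y$. See
\cite[\S\S14--15]{CD1}. In particular, for a family one has
\begin{equation}\label{e-stalks}
y^*M(X/B)=M(X_y)\;,\qquad y^!M(X/B)=M(X_y)^\vee\otimes\Le^{c(y)}\;.
\end{equation}

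(F2) The categories $\DM$ carry bounded weight structures, \cite{Heb},
\cite{Bon}. The shift $[1]$ raises weights by one, and there are no non-zero
morphisms from weights $\le0$ to weights $\ge1$. The functors $i^*$, $y^*$
preserve weights $\le0$, and $i^!$, $y^!$ preserve weights $\ge0$. An object
$A$ of weights $\le0$ fits into a triangle $A'\to A\to P$ with $A'$ of weights
$\le-1$ and $P$ of weight $0$, and dually. Hence any morphism from weights
$\le0$ to weights $\ge0$ factors through weight $0$. Objects of weight $0$ are
called \emph{Chow motives}. They form a pseudo-abelian category containing
$M(X/B)\otimes\Le^m$ for $X$ regular and projective over $B$. If $\Lambda$ is
a field, this is the category of Corti and Hanamura, whose morphisms are
cycles on fibred products, \cite{Jin}.

(F3) Over a perfect field, for $W$ smooth projective and $F$ projective,
$$
\Hom(M(W)\otimes\Le^{-n},M(F)^\vee)=CH_n(W\times F)\;,
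$$
compatibly with push-forwards in $F$, \cite{Jin}.

(F4) The $\ell$-adic realization commutes with the six operations,
\cite[\S7.2]{CD2}.

\smallskip
For an object of $\DM(K_y)$ we denote by $H^j$ its geometric $\ell$-adic
cohomology. Here $\ell$ is a prime invertible in $K_y$, the same for all $y$
if $\Lambda$ is a field. Put
$$
V_y^j(E)=\mathrm{im}\big(H^j(y^!E)\to H^j(y^*E)\big)\;,\qquad
V_y(E)=\oplus_jV_y^j(E)\;.
$$

The \emph{support} of $E$ is the closure of the set of points $y$ with
$y^*E\ne0$. By (F1), $E$ vanishes outside its support. If $y$ is a generic
point of the support, then $y^*E\ne0$ and $\iota_y$ is an isomorphism. In this
case $y^*E$ is a Chow motive whenever $E$ is.

\begin{lemma}\label{l-lift}
Let $y$ be a point of $B$.
\begin{enumerate}
\item Let $E$, $E'$ be Chow motives over $B$. For any $a:y^*E\to y^!E'$ there
is a morphism $\tilde a:E\to E'$, vanishing outside $Z_y$, such that
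$y^*\tilde a=\iota_ya$.
\item For any connected smooth projective $W$ over $K_y$ there is a family
$\mathscr W\to Z_y$, with generic fibre of dimension $\dim W$, such that
$M(W)$ is a summand of $y^*M(\mathscr W/B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $i:Z_y\to B$ be the inclusion. By (F1), $a$ spreads to a morphism
$i^*E\to i^!E'$ over an open subset of $Z_y$. Let $i'$ be the inclusion into
$B$ of its complement in $Z_y$. The obstruction to extending the morphism over
$Z_y$ lies in $\Hom(i'^*E,i'^!E'[1])$, which is zero by (F2). Take for
$\tilde a$ the composition $E\to i_*i^*E\to i_*i^!E'\to E'$.

(2) Descend $W$ to a finite purely inseparable extension of the residue field
of $y$, take a projective closure over $Z_y$, and let $\mathscr W$ be a regular
projective alteration of it, \cite[Theorems 4.1 and 8.2]{dJ}. If $Y$ is a
smooth projective alteration of the reduced fibre $\mathscr W_y$, then
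$M(W)\to M(\mathscr W_y)\to M(Y)$ is split injective. Hence so is the first
arrow.
\end{proof}

We call $\tilde a$ a \emph{lift} of $a$. If $G$ is a Chow motive supported on
$Z_y$, then $y^!G=y^*G$, so that all morphisms $y^*G\to y^!E$ and
$y^*E\to y^*G$ have lifts.

\begin{lemma}\label{l-finite}
For any $E$ in $\DM(B)$ one has $\iota_y=0$ for all but finitely many points
$y$. In particular, the number $\mu(E)=\sum_y\dim V_y(E)$ is finite.
\end{lemma}

\begin{proof}
By (F1) and Noetherian induction, $B$ is a finite union of regular integral
locally closed subschemes $i_S:S\to B$ such that $E_S=i_S^!E$ is dualizable.
Let $y$ be a point of codimension $e>0$ in $S$. The intersection form of $E$
at $y$ factors through that of $E_S$. As $E_S$ is dualizable, the latter is
the tensor product of $y^*E_S$ with $y^!\uno_S\to y^*\uno_S$. By purity this
is an element of $\Hom(\Le^e,\uno)=CH^e(\Spec K_y)=0$.
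\end{proof}

An endomorphism $\alpha$ of a motive $E$ is \emph{algebraic} if it is
annihilated by a non-zero polynomial over $\QQ$. If $uv$ is algebraic then so
is $vu$, because $vu\,p(vu)=v\,p(uv)\,u$. If $\alpha$ is algebraic, an
idempotent of $\QQ[\alpha]$ gives the \emph{Fitting decomposition}
$E=E_0\oplus E_1$, with $\alpha$ nilpotent on $E_0$ and invertible on $E_1$.

\section{Representability and the defect of a fibre}
\label{s-repr}

Let $K$ be a perfect field. A Chow motive over $K$ is of \emph{curve type},
respectively of \emph{surface type}, if it is a summand of a finite sum of
motives $M(W)\otimes\Le^m$ with $W$ smooth projective of dimension at most
one, respectively two, and $m\in\ZZ$.

The structure of a motive $T$ of curve type is classical, see \cite[\S3]{Sch}
and \cite{Vi1}. One has $T=\oplus_jT^j$, where $T^{2m}$ is the product of an
Artin motive with $\Le^m$, and $T^{2m+1}=M^1(A_m)\otimes\Le^m$ for an abelian
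variety $A_m$. For a fixed $j$ such motives form a semisimple abelian category
with finite-dimensional spaces of morphisms, on which $H^j$ is exact and
faithful. There are no non-zero morphisms from degree $j$ to degree $j'>j$.
Thus morphisms are given by triangular matrices. It follows that a morphism
between motives of curve type is an isomorphism if it is so on cohomology, and
that any endomorphism which factors through a motive of curve type is
algebraic.

We also use Murre's projectors, \cite{Mu}, \cite[\S4]{Sch}. For $D$ smooth
projective of pure dimension $n$ and $j\in\{0,1,2n-1,2n\}$, they give a
summand $M^j(D)$ of $M(D)$, of curve type, whose cohomology is $H^j(D)$. For a
surface, $M^2(D)$ is the complement of these four summands.

\begin{lemma}\label{l-surfaces}
Let $S$ and $D$ be smooth projective surfaces, possibly empty. Any summand $N$
of $M(S)\oplus(M(D)\otimes\Le)$ is the sum of a motive of curve type, a
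summand of $M^2(S)$ and a summand of $M^2(D)\otimes\Le$.
\end{lemma}

\begin{proof}
Write $\id_N=\alpha+\beta$, where $\alpha$ factors through a motive of curve
type and $\beta$ through $G=M^2(S)\oplus(M^2(D)\otimes\Le)$. Let
$N=N_0\oplus N_1$ be the Fitting decomposition for $\alpha$. Then $N_1$ is of
curve type. Since $\beta$ is invertible on $N_0$, the motive $N_0$ is the
image of a projector $p$ of $G$. The group $\Hom(M^2(S),M^2(D)\otimes\Le)$ is
the image in $CH^1(S\times D)$ of a projector which is zero on $H^1$ and
$H^2$. Such a projector kills both the N\'eron--Severi group and the Picard
variety, so the group is zero. Hence $p$ is triangular. It is congruent to its
diagonal part modulo an ideal of square zero, and therefore conjugate to it.
\end{proof}

Let $F$ be a projective $K$-scheme and let $\Omega\supset K$ be a universal
domain. We say that $CH_i(F)$ is \emph{representable} if there are a smooth
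projective curve $C$ over $K$, not necessarily connected, and a class
$\Gamma\in CH_{i+1}(C\times F)$ such that
$\Gamma_*:CH_0(C_\Omega)\to CH_i(F_\Omega)$ is onto. By specialization and
transfer, $\Gamma_*$ is then onto over every finitely generated extension of
$K$. For zero-cycles on a smooth threefold this is the rational
representability of $A^3(F_{\bar K})$ used in \cite{GG}, and we then also say
that $A^3(F)$ is representable.

A \emph{hull} of $F$ is a morphism
$$
M(F)\lra G=T\oplus M(D)\;,
$$
with $T$ of curve type and $D$ smooth projective, through which every morphism
from $M(F)$ to a Chow motive factors. By duality, every morphism from a Chow
motive to $M(F)^\vee$ then factors through $G^\vee$. Let $\nu(F)$ be the least
dimension of $D$ in a hull of $F$, where $\dim\emptyset=-\infty$.

\begin{lemma}\label{l-nu}
Let $Y\to F$ be a surjective morphism with $Y$ smooth projective.
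\begin{enumerate}
\item The morphism $M(F)\to M(Y)$ is a hull. In particular,
$\nu(F)\le\dim F$.
\item If $CH_i(Y)$ is representable for all $i<r$, then
$\nu(F)\le\dim Y-r$.
\item If $CH_i(F)$ is representable for all $i$, then $\nu(F)=-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The maps $CH_n(W\times Y)\to CH_n(W\times F)$ are onto, so the first
assertion follows from (F3). For the second, take alterations of the
components of $F$.

(2) This is the decomposition of the diagonal of \cite{BS}, \cite{Jan},
\cite{Lat}. We may assume $Y$ connected, of dimension $n$. We show by
induction on $s\le r$ that $\id_{M(Y)}=\alpha+\beta$, where $\alpha$ factors
through a motive of curve type and $\beta$ through $M(D)\otimes\Le^s$, with
$D$ smooth projective of pure dimension $n-s$ or empty. For $s=0$ take $D=Y$.
Let $s<r$, and let $\gamma:M(Y)\to M(D)\otimes\Le^s$ be the first factor of
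$\beta$. It is a class in $CH^{n-s}(Y\times D)$. Over each generic point of $D$
it is an $s$-cycle on $Y$, and so comes from a zero-cycle on the curve $C$
representing $CH_s(Y)$. Taking closures, we write $\gamma$ as the sum of a
morphism factoring through $M(C)\otimes\Le^s$ and a class supported over a
divisor in $D$. If $D'$ is a smooth alteration of this divisor, the second
term factors through $M(D')\otimes\Le^{s+1}$. This completes the induction.

Now take $s=r$ and transpose. Since
$(M(D)\otimes\Le^r)^\vee\otimes\Le^n=M(D)$, we see that $M(Y)$ is a summand of
$T\oplus M(D)$ with $T$ of curve type. By (1), the composition
$M(F)\to M(Y)\to T\oplus M(D)$ is a hull.

(3) Let $(C_i,\Gamma_i)$ represent $CH_i(F)$. Lifting $\Gamma_i$ to
$C_i\times Y$ we get a morphism
$$
T=\oplus_iM(C_i)^\vee\otimes\Le^{-i}\lra M(Y)^\vee\lra M(F)^\vee\;.
$$
By (F3), its dual is a hull provided that the induced maps
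$\oplus_iCH_{n-i}(W\times C_i)\to CH_n(W\times F)$ are onto for smooth
projective $W$. These maps are defined for all $K$-varieties $W$, and they
commute with the localization sequences in $W$. They are onto over the generic
points of $W$ by hypothesis. So they are onto by induction on $\dim W$, as in
the proof of \cite[Lemma 1]{GG}.
\end{proof}

Return to a family $X\to B$. Its \emph{defect} at $y$ is
$$
\delta(y)=2\nu(X_y)-c(y)\;.
$$
With $\dim X_y$ in place of $\nu(X_y)$ this would be the local defect of
semismallness of \cite{dCM2}. In particular,
\begin{equation}\label{e-flat}
\delta(y)\le d-\codim y\qquad\text{if }\dim X_y=d\;.
\end{equation}
By the dimension formula, the condition $\dim X_y=d$ always holds at points of
codimension one.

A morphism $\theta:E\to E'$ of Chow motives over $B$ is \emph{tame at $y$} if
every composition
$$
P\lra y^!E\stackrel{\iota_y}\lra y^*E\stackrel{\theta}\lra y^*E'\lra Q\;,
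$$
where $P$ and $Q$ are Chow motives over $K_y$, factors through a motive of
curve type. As $\iota_y$ is natural, these morphisms form a two-sided ideal.
A motive is tame at $y$ if its identity is. Note the following consequence of
the definition.

\smallskip
$(*)$ \emph{If a Chow motive $R$ is tame at a generic point $z$ of its support,
then $z^*R$ is a non-zero motive of curve type, and so $V_z(R)\ne0$.}

\begin{lemma}\label{l-tame}
Let $M=M(X/B)$ for a family $X\to B$, and let $i\ge0$. If $\delta(y)\le i+1$,
then every morphism $M\otimes\Le^i\to M$ is tame at $y$.
\end{lemma}

\begin{proof}
Put $c=c(y)$, and let $G=T\oplus M(D)$ be a hull of $X_y$ with
$\dim D=\nu(X_y)$. By \eqref{e-stalks}, any composition as above factors
through a morphism $G^\vee\otimes\Le^{c+i}\to G$. Only its component
$M(D)^\vee\otimes\Le^{c+i}\to M(D)$ needs attention. This is a class in
$CH^{c+i}(D\times D)$, so it is a combination of subvarieties of dimension at
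most $\delta(y)-i\le1$. By the projection formula, the correspondence defined
by such a subvariety factors through a twist of the motive of its
normalization.
\end{proof}

\section{Intermediate extensions}
\label{s-ext}

The next lemma is our substitute for finite-dimensionality.

\begin{lemma}\label{l-algebraic}
Let $\alpha$ be an endomorphism of a Chow motive $E$ over $B$. Suppose that
$\alpha$ vanishes outside a closed subset $Z$ and is tame at all points of
$Z$. Then $\alpha$ is algebraic.
\end{lemma}

\begin{proof}
We use Noetherian induction on $Z$, the empty case being trivial. Let
$i:Z\to B$ be the inclusion. By localization, $\alpha$ is induced by a morphism
$a:i^*E\to i^!E$. Let $y$ be a generic point of $Z$. By (F2), the fibre of $a$
at $y$ is a composition
$$
y^*E\stackrel v\lra P\stackrel u\lra y^!E
$$
with $P$ a Chow motive. Put $\alpha_y=y^*\alpha=\iota_yuv$. By tameness,
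$v\alpha_y\iota_yu$ factors through a motive of curve type, so it is
algebraic. Hence $\alpha_y\iota_yuv=\alpha_y^2$ is algebraic, and
$p(\alpha_y)=0$ for a non-zero polynomial $p$.

The endomorphism $\alpha\,p(\alpha)$ is induced by $a\circ p(i^*\alpha)$. The
latter vanishes at $y$, hence on a non-empty open subset $Z^0\subset Z$. So
$\alpha\,p(\alpha)$ vanishes outside $Z\smallsetminus Z^0$. It is tame wherever
$\alpha$ is. By induction it is algebraic, and therefore so is $\alpha$.
\end{proof}

Let $N$ be a Chow motive over $K_y$. An \emph{intermediate extension} of $N$
is a Chow motive $y_{!*}N$ over $B$, supported on $Z_y$ and with fibre $N$ at
$y$, such that every endomorphism of $y_{!*}N$ which vanishes at $y$ is
nilpotent, cf. \cite[Theorem 0.1]{Wil}.

\begin{lemma}\label{l-unique}
\begin{enumerate}
\item If $y_{!*}N$ exists and $N=N_1\oplus N_2$, then $y_{!*}N$ is the sum of
intermediate extensions of $N_1$ and $N_2$.
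\item Let $g$ be a morphism between two finite sums of intermediate
extensions. Let $g_y$ be its block formed by the summands attached to the
point $y$. Then $g$ is an isomorphism if and only if $y^*g_y$ is an
isomorphism for all $y$.
\end{enumerate}
In particular, $y_{!*}N$ is unique up to isomorphism, and so are the motives
$N_y$ in a decomposition $E\cong\oplus_yy_{!*}N_y$.
\end{lemma}

\begin{proof}
(1) The map $\End(y_{!*}N)\to\End(N)$ is onto by Lemma \ref{l-lift}, and its
kernel is a nil ideal. So idempotents lift.

(2) Recall that a morphism $u$ is radical if $1-vu$ is invertible for all $v$
in the opposite direction. Radical morphisms form a two-sided ideal, and a
morphism invertible modulo this ideal is invertible, \cite[\S1.4]{AK}. Consider
$u:y_{!*}N\to z_{!*}N'$. If $y\ne z$, then $y\notin Z_z$ or $z\notin Z_y$, so
that for any $v$ either $vu$ vanishes at $y$ or $uv$ vanishes at $z$. In both
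cases $vu$ is nilpotent, and so $u$ is radical. The same holds if $y=z$ and
$y^*u=0$. Thus $g$ is congruent to $\oplus_yg_y$, and it is invertible if and
only if all $g_y$ are. Finally, if $y^*g_y$ is invertible, a lift of its
inverse is inverse to $g_y$ modulo the radical.
\end{proof}

\begin{proposition}\label{p-exist}
Let $\theta:E\to E'$ be a morphism of Chow motives over $B$ which is tame at
all points of $Z_y\smallsetminus\{y\}$. Let $N$ be a Chow motive over $K_y$
with morphisms $s:N\to y^!E$ and $t:y^*E'\to N$ such that
$t\theta\iota_ys=\id_N$. Then $y_{!*}N$ exists. For any lifts
$\tilde s:y_{!*}N\to E$ and $\tilde t:E'\to y_{!*}N$, the composition
$\tilde t\theta\tilde s$ is an automorphism.
\end{proposition}

\begin{proof}
By Lemma \ref{l-lift}(2) there is a Chow motive $G$ supported on $Z_y$ with
$y^*G=N\oplus N'$. Extend $s$ and $t$ by zero on $N'$, lift them, and compose
the lifts with $\theta$. We get an endomorphism $\alpha$ of $G$ which factors
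through $\theta$, and whose fibre at $y$ is the projector onto $N$. Then
$\alpha^2-\alpha$ vanishes outside a proper closed subset of $Z_y$. By Lemma
\ref{l-algebraic} it is algebraic, hence so is $\alpha$. Let $G_1$ be the
Fitting summand on which $\alpha$ is invertible. Then $y^*G_1=N$, and the
identity of $G_1$ factors through $\theta$. So $G_1$ is tame on
$Z_y\smallsetminus\{y\}$.

Consider the decompositions $G_1=I\oplus I'$ with $y^*I'=0$, and choose one
with $\mu(I)$ minimal, using Lemma \ref{l-finite}. Let $\beta$ be an
endomorphism of $I$ vanishing at $y$. It is algebraic by Lemma
\ref{l-algebraic}. Let $R$ be the Fitting summand on which $\beta$ is
invertible, so that $y^*R=0$. If $R\ne0$, then $\mu(R)>0$ by $(*)$, and
removing $R$ from $I$ contradicts minimality. Hence $\beta$ is nilpotent and
$I=y_{!*}N$. The last assertion holds because $\tilde t\theta\tilde s-\id$
vanishes at $y$.
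\end{proof}

In the rest of this section $\Lambda=k$ is a field. Let $X\to B$ be a family,
let $M=M(X/B)$, and let $\xi:M\otimes\Le\to M$ be given by a relatively ample
line bundle. Denote by $\rho$ the $\ell$-adic realization over $B_{\bar k}$.
The decomposition theorem, \cite[\S\S5.4, 6.2]{BBD}, says that
$$
\rho(M)\cong\bigoplus_{y,j}\IC(\cV_y^j)[-j]\;.
$$
Here $\cV_y^j$ is a semisimple local system on a dense open subset of
$(Z_y)_{\bar k}$, and the intersection complex is normalized so as to extend
$\cV_y^j$ placed in degree zero. At a point of codimension $e>0$ in its
support, an intersection complex has stalk in degrees $<e$ and costalk in
degrees $>e$. Therefore $V_y^j(M)$ is the generic stalk of $\cV_y^j$, and the
relative hard Lefschetz theorem, loc.\ cit., gives isomorphisms
\begin{equation}\label{e-hl}
\xi^i:V_y^{c(y)-i}(M)(-i)\stackrel\cong\lra V_y^{c(y)+i}(M)\;,\qquad i\ge0\;.
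\end{equation}
By the Krull--Schmidt property, the realization of any summand $E$ of $M$ is
also a sum of shifted intersection complexes, with generic stalks $V_y^j(E)$.

A \emph{relative Chow--K\"unneth decomposition} is a decomposition
$M=\oplus_i\cP^i$ such that $\rho(\cP^i)[\dim X+i]$ is perverse. Equivalently,
$V_y^j(\cP^i)=0$ unless $j=c(y)+i$. We call it a \emph{Lefschetz
decomposition} if, in addition, $\xi^i$ induces isomorphisms of Chow motives
$\cP^{-i}\otimes\Le^i\to\cP^i$ for $i>0$. Likewise, a Lefschetz decomposition
of $M(X_\eta)$ is a decomposition into motives $N^j$, with cohomology in
degree $j$ only, such that $\xi^i$ induces isomorphisms
$N^{d-i}\otimes\Le^i\to N^{d+i}$.

We say that $V_y^j(E)$ is \emph{carried by curves} if there are morphisms
$P\to y^!E$ and $y^*E\to Q$, with $P$ and $Q$ of curve type, such that
$H^j(P)\to V_y^j(E)$ is surjective and $V_y^j(E)\to H^j(Q)$ is injective. This
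property passes to sums, summands and twists of $E$.

\begin{lemma}\label{l-carried}
\begin{enumerate}
\item If $i\ge0$ and $\delta(y)\le i+1$, then $V_y^{c(y)\pm i}(M)$ are carried
by curves.
\item If $V_y^j(E)$ is carried by curves, there are a motive $N$ of curve type,
with cohomology in degree $j$ only, and morphisms $s:N\to y^!E$,
$t:y^*E\to N$ such that $t\iota_ys=\id_N$ and $\iota_ys$ identifies $H^j(N)$
with $V_y^j(E)$.
\item If $z\ne y$ and $V_z^j(y_{!*}N)$ is carried by curves, then it is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $c=c(y)$, and let $G=T\oplus M(D)$ be a hull of $X_y$ with
$\dim D=\nu(X_y)$. Take a triangle $A'\to y^*M\to P_0$ as in (F2). Its second
arrow factors through $G$, so the kernel of $H^j(y^*M)\to H^j(G)$ lies in the
image of $H^j(A')$. Descend all these data to a finitely generated field. By
\cite{Del}, the Galois module $H^j(A')$ has weights $<j$, whereas $V_y^j(M)$,
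being a quotient of $H^j(y^!M)$, has weights $\ge j$. Hence $V_y^j(M)$ injects
into $H^j(G)$. Dually, $H^j(G^\vee\otimes\Le^c)$ maps onto $V_y^j(M)$.

By hypothesis $c+i\ge2\dim D-1$. So Murre's projectors give a summand $Q$ of
$G$, of curve type, with $H^{c+i}(Q)=H^{c+i}(G)$. Put $P=Q^\vee\otimes\Le^c$.
Then $V_y^{c+i}(M)$ injects into $H^{c+i}(Q)$, and $H^{c-i}(P)$ maps onto
$V_y^{c-i}(M)$. By \eqref{e-hl}, composition with $\xi^i$ supplies the two
remaining morphisms $P\otimes\Le^i\to y^!M$ and $y^*M\to Q\otimes\Le^{-i}$.

(2) Let $N$ be the image of $P^j\to y^!E\to y^*E\to Q^j$ in the semisimple
category of motives of curve type of degree $j$. A section $N\to P^j$ and a
retraction $Q^j\to N$ give $s$ and $t$.

(3) We may assume that $z\in Z_y$, so that $y\notin Z_z$. Let $N'$, $s$, $t$ be
given by (2) at the point $z$. A lift of $st$ is an endomorphism of $y_{!*}N$
vanishing outside $Z_z$, hence nilpotent. Its fibre $\iota_zst$ at $z$ is a
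projector with image $N'$. Thus $N'=0$.
\end{proof}

\section{Motives of families with representable $A^3(X_\eta)$}
\label{s-main}

Now $\Lambda$ is again a perfect field or $\ZZ$. We first separate the
supports, in any relative dimension.

\begin{proposition}\label{p-supports}
Let $X\to B$ be a family satisfying one of the following conditions:
\begin{itemize}
\item[(a)] $\delta(y)\le1$ for all $y\ne\eta$;
\item[(b)] $\delta(y)\le1$ for all $y$ of codimension at least two, and
$M(X_\eta)$ is of surface type.
\end{itemize}
Then there is a finite decomposition $M(X/B)\cong\oplus_yy_{!*}N_y$ with
$N_\eta=M(X_\eta)$. If $\Lambda$ is a field, then $V_z(y_{!*}N_y)=0$ for
$z\ne y$, so that $y_{!*}N_y$ realizes to $\oplus_j\IC(\cV_y^j)[-j]$.
\end{proposition}

\begin{proof}
Put $M=M(X/B)$. In case (a) let $G=M$. In case (b), Lemma \ref{l-lift}(2)
gives families $\mathscr S_a\to B$, with generic fibres of dimension at most
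two, such that $M(X_\eta)$ is a summand of the generic fibre of a finite sum
$G=\oplus_aM(\mathscr S_a/B)\otimes\Le^{m_a}$. By \eqref{e-flat} these families
have defect at most one at all points of codimension one. We have no control
over their other fibres, and shall need none.

In both cases Lemma \ref{l-lift}(1) gives a composition
$$
\theta:M\lra G\lra M
$$
which is the identity at $\eta$. By Lemma \ref{l-tame}, $G$ is tame in
codimension one and $M$ is tame in codimension at least two. So $\theta$ is
tame at every point other than $\eta$. By Proposition \ref{p-exist}, the motive
$\eta_{!*}M(X_\eta)$ exists and is a summand of $G$, and
$$
M=\eta_{!*}M(X_\eta)\oplus R\;,\qquad\eta^*R=0\;.
$$
If $R\ne0$, let $y$ be a generic point of its support and put $N_y=y^*R$. All
points of $Z_y\smallsetminus\{y\}$ have codimension at least two, so $R$ is
tame there. Proposition \ref{p-exist}, applied to the identity of $R$, gives
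$R=y_{!*}N_y\oplus R'$ with $y^*R'=0$. The support of $R'$ is strictly
smaller, and Noetherian induction yields the decomposition.

Let $\Lambda$ be a field and let $z\in Z_y\smallsetminus\{y\}$. If $z$ has
codimension at least two, all $V_z^j(M)$ are carried by curves, by Lemma
\ref{l-carried}(1). If $z$ has codimension one, then $y=\eta$, and all
$V_z^j(G)$ are carried by curves for the same reason. In either case the
property passes to the summand $y_{!*}N_y$, and Lemma \ref{l-carried}(3)
gives $V_z(y_{!*}N_y)=0$.
\end{proof}

Here is the main result. For $B$ the spectrum of an algebraically closed field
it is \cite[Theorem 8]{GG}.

\begin{theorem}\label{t-main}
Let $B$ be an integral quasi-projective scheme over a perfect field or over
$\ZZ$. Let $X\to B$ be a projective morphism, with $X$ regular and connected,
all of whose fibres have pure dimension three, and with $X_\eta$ smooth and
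geometrically connected. The group $A^3(X_\eta)$ is representable if and only
if
\begin{align*}
M(X/B)\cong{}&\mathscr U\oplus\mathscr A\oplus(\mathscr N\otimes\Le)\oplus
(\mathscr J\otimes\Le)\oplus(\mathscr N\otimes\Le^2)\\
&\oplus(\mathscr A\otimes\Le^2)\oplus(\mathscr U\otimes\Le^3)\oplus
\bigoplus_{y\ne\eta}y_{!*}N_y\;,
\end{align*}
where
\begin{itemize}
\item $\mathscr U$, $\mathscr A$, $\mathscr N$, $\mathscr J$ are the
intermediate extensions from $\eta$ of the unit motive, of the Picard motive
$M^1(X_\eta)$, of the Artin motive of $NS(X_{\bar\eta})_\QQ$, and of $M^1(J)$
for an abelian variety $J$ over $K_\eta$;
\item the last sum runs over finitely many points $y$ of codimension
$e\in\{1,2,3\}$, and $N_y$ is a summand of $M(W_y)\otimes\Le^e$ for a smooth
projective $W_y$ of dimension $3-e$ over $K_y$.
\end{itemize}
The summands are unique up to isomorphism. If $B$ is over a field, this
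decomposition refines to $M(X/B)\cong\oplus_{y,j}\,y_{!*}N_y^j$, where
$y_{!*}N_y^j$ realizes to $\IC(\cV_y^j)[-j]$, and the motives
$\cP^i=\oplus_yy_{!*}N_y^{c(y)+i}$ form a Lefschetz decomposition.
\end{theorem}

\begin{proof}
If the decomposition exists, its fibre at $\eta$ shows that $M(X_\eta)$ is of
curve type. So $A^3(X_\eta)$ is representable.

Conversely, let $A^3(X_\eta)$ be representable, and put $M=M(X/B)$. By Lemma
\ref{l-nu}(2) we have $\nu(X_\eta)\le2$, that is, $\delta(\eta)\le1$. By Lemma
\ref{l-tame} and $(*)$, the motive $M(X_\eta)$ is of curve type. Write it as
$\oplus_{j=0}^6T^j$. Comparing cohomology, we see that $T^0=\uno$, that
$T^1\cong M^1(X_\eta)$, and that $T^2\otimes\Le^{-1}$ is the Artin motive of
$NS(X_{\bar\eta})_\QQ$. We define $J$ by $T^3=M^1(J)\otimes\Le$. The powers of
an ample class give morphisms $T^{3-i}\otimes\Le^i\to T^{3+i}$. They are
isomorphisms on cohomology, and hence isomorphisms.

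By \eqref{e-flat} we have $\delta(y)\le3-\codim y$, so condition (b) of
Proposition \ref{p-supports} holds. Together with Lemma \ref{l-unique}, this
gives the decomposition and its uniqueness. To describe $N_y$, let $y$ have
codimension $e$, and let $Y$ be the disjoint union of smooth alterations of the
components of $X_y$. Since $y_{!*}N_y$ is a summand of $M$, the identity of
$N_y$ factors through $\iota_y:y^!M\to y^*M$. By Lemma \ref{l-nu}(1) it then
factors through a morphism
$$
M(Y)^\vee\otimes\Le^{3+e}=M(Y)\otimes\Le^e\lra M(Y)\;.
$$
This is a cycle of dimension $3-e$ on $Y\times Y$. It is zero if $e>3$.
Otherwise it factors through $M(W_y)\otimes\Le^e$, where $W_y$ is the disjoint
union of smooth alterations of its components.

Let $B$ be over a field. The motive $N_y$ is of curve type unless $e=1$. For
$e=1$, by Lemma \ref{l-surfaces}, it is the sum of a motive of curve type and
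of a motive with cohomology in degree $4=c(y)$ only. So in all cases
$N_y=\oplus_jN_y^j$, where $N_y^j$ has cohomology in degree $j$ only and is of
curve type for $j\ne c(y)$. Lemma \ref{l-unique}(1) gives the refinement, and
Proposition \ref{p-supports} gives the realizations.

It remains to consider $\xi^i:\cP^{-i}\otimes\Le^i\to\cP^i$ for $i>0$. The
fibre at $y$ of its block attached to $y$ is a morphism
$N_y^{c(y)-i}\otimes\Le^i\to N_y^{c(y)+i}$ of motives of curve type. As $V_y$
kills the summands attached to the other points, this morphism induces the map
\eqref{e-hl} on cohomology. So it is an isomorphism, and we conclude by Lemma
\ref{l-unique}(2).
\end{proof}

Over $\CC$, the isomorphism $T^3=M^1(J)\otimes\Le$ spreads over an open subset
of $B$. Thus $J$ is the generic fibre of an abelian scheme whose closed fibres
are isogenous to the intermediate Jacobians of the fibres of $X$.

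The surfaces $W_y$ cannot be avoided. If $S\subset\PR^3$ is any smooth surface,
the blow-up of $\PR^3\times\AF^1$ along $S\times0$ has the summand
$M(S)\otimes\Le$ over $0\in\AF^1$. They disappear when cycles on the degenerate
fibres are representable too, and this is true in any dimension.

\begin{corollary}\label{c-all}
Let $X\to B$ be a family, not necessarily flat. Suppose that for each $y\in B$
either all Chow groups of $X_y$ are representable, or there is a surjection
$Y\to X_y$ with $Y$ smooth projective and $CH_i(Y)$ representable for
$0\le i\le\dim Y-c(y)/2-1$. Then $M(X/B)\cong\oplus_yy_{!*}N_y$, where all
$N_y$ are of curve type, hence finite-dimensional. Over a field, $M(X/B)$ has
a Lefschetz decomposition, and its endomorphisms with zero realization are
nilpotent.
\end{corollary}

\begin{proof}
By Lemma \ref{l-nu} we have $\delta(y)\le1$ for all $y$, so $M(X/B)$ is tame
everywhere. Apply Proposition \ref{p-supports}(a). The motives $N_y$ are of
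curve type by $(*)$, and the Lefschetz decomposition is obtained as in the
proof of Theorem \ref{t-main}. Any endomorphism is algebraic, by Lemma
\ref{l-algebraic} with $Z=B$. If its realization is zero, then so is the
realization of the Fitting summand on which it is invertible. That summand
vanishes by $(*)$.
\end{proof}

\section{Families with an arbitrary generic fibre}
\label{s-lefschetz}

In this section $\Lambda$ is a perfect field. At a point of defect two we do
not know that $M(X/B)$ is tame, but the Lefschetz operator is. This suffices
to split off everything outside the middle perverse degree.

\begin{theorem}\label{t-lefschetz}
Let $X\to B$ be a family with $\delta(y)\le2$ for all $y\ne\eta$, for example
any family whose fibres all have dimension three. Then $M(X/B)$ has a
Lefschetz decomposition if and only if $M(X_\eta)$ has one. This is the case if
$H^j(X_\eta)$ is carried by curves for all $j\ne d$, in particular if
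$\delta(\eta)\le2$.
\end{theorem}

\begin{proof}
A Lefschetz decomposition of $M=M(X/B)$ restricts to one of $M(X_\eta)$. For
the converse we choose, for all $y$ and $j\ne c(y)$, motives and morphisms
$$
s_y^j:N_y^j\lra y^!M\;,\qquad t_y^j:y^*M\lra N_y^j\;.
$$
For $y\ne\eta$ they are given by Lemma \ref{l-carried}(1) and (2). For $y=\eta$
they are the summands, inclusions and projections of the given Lefschetz
decomposition. To prove the last assertion of the theorem, we instead use
Lemma \ref{l-carried} at $\eta$ as well. Only finitely many $N_y^j$ are
non-zero.

Fix $y$ and $i>0$, and put $c=c(y)$. The morphism
$$
t_y^{c+i}\,\xi^i\,\iota_y\,s_y^{c-i}:N_y^{c-i}\otimes\Le^i\lra N_y^{c+i}
$$
is an isomorphism, either by hypothesis, or by \eqref{e-hl} because both sides
are of curve type. By Lemma \ref{l-tame}, $\xi^i:M\otimes\Le^i\to M$ is tame at
all points other than $\eta$. Proposition \ref{p-exist} shows that
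$I=y_{!*}N_y^{c+i}$ exists, and that it is a summand both of $M$ and of
$M\otimes\Le^i$. Then $I\otimes\Le^{-i}$ is an intermediate extension of
$N_y^{c-i}$.

Let $z\in Z_y\smallsetminus\{y\}$ and $m\in\ZZ$. At least one of the numbers
$m$ and $m-2i$ differs from $c(z)$. By Lemma \ref{l-carried}(1), at least one of
$V_z^m(M)$ and $V_z^m(M\otimes\Le^i)$ is carried by curves. So $V_z^m(I)$ is
carried by curves, and it vanishes by Lemma \ref{l-carried}(3). Therefore
\begin{equation}\label{e-strict}
V_z(y_{!*}N_y^j)=0\qquad\text{for all }z\ne y\text{ and }j\ne c(y)\;.
\end{equation}

For $i\ne0$ put $\cP^i=\oplus_yy_{!*}N_y^{c(y)+i}$, and let $\cP$ be the sum of
these motives. Lifts of the $s_y^j$ and $t_y^j$ give morphisms
$\sigma:\cP\to M$ and $\tau:M\to\cP$. The fibre at $y$ of the block of
$\tau\sigma$ attached to $y$ is the matrix $(t_y^j\iota_ys_y^{j'})$. It is
either the identity, or an endomorphism of a motive of curve type which is the
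identity on cohomology. By Lemma \ref{l-unique}(2), $\tau\sigma$ is invertible.
Hence $M=\cP\oplus\cP^0$, where $\cP^0$ is the kernel of $\tau$.

By \eqref{e-strict} and the choice of the $N_y^j$, for $i\ne0$ the morphism
$\sigma$ identifies $V_y(\cP^i)$ with $V_y^{c(y)+i}(M)$. So $V_y(\cP^0)$ lies in
degree $c(y)$, and we have a relative Chow--K\"unneth decomposition. Finally,
consider the block of $\xi^i:\cP^{-i}\otimes\Le^i\to\cP^i$ attached to $y$. Its
fibre at $y$ is either the given isomorphism on the generic fibre, or a
morphism of motives of curve type inducing \eqref{e-hl}. Lemma
\ref{l-unique}(2) completes the proof.
\end{proof}

\section{Applications}

We now list some classes of families for which the above results are
unconditional. The base is an arbitrary integral quasi-projective variety over
a perfect field.

\begin{theorem}\label{t-concrete}
Let $X\to B$ be a flat projective morphism with $X$ smooth and connected, and
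with $X_\eta$ smooth and geometrically connected.
\begin{enumerate}
\item If $X_\eta$ is a Fano threefold, or any geometrically rationally chain
connected threefold, then $M(X/B)$ has the decomposition of Theorem
\ref{t-main}.
\item If $X_\eta$ is a threefold whose zero-cycles over a universal domain are
supported on a surface, for example a geometrically uniruled threefold, then
$M(X/B)\cong\oplus_{y,j}\,y_{!*}N_y^j$, where $y_{!*}N_y^j$ realizes to
$\IC(\cV_y^j)[-j]$.
\item If $X_\eta$ is a threefold whose $H^2$ is spanned by divisors over
$\bar K_\eta$, then $M(X/B)$ has a Lefschetz decomposition. This covers
complete intersections and, in characteristic zero, all threefolds with
$h^{2,0}=0$, such as Calabi--Yau threefolds.
\item Let $X_\eta$ be a fourfold. Suppose that each fibre over a point of
codimension at most one is the image of a smooth projective fourfold, not
necessarily connected, with representable zero-cycles. Then $M(X/B)$ has a
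Lefschetz decomposition.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fano varieties are rationally chain connected in any characteristic,
\cite[V.2.13]{Kol}. So $A^3(X_\eta)$ vanishes over a universal domain.

(2) By \cite{BS}, $M(X_\eta)$ is a summand of $M(S)\oplus(M(D)\otimes\Le)$ for
smooth projective surfaces $S$ and $D$. So Proposition \ref{p-supports}(b)
applies. The motive $N_\eta$ splits by degrees by Lemma \ref{l-surfaces}. The
other $N_y$ split as in the proof of Theorem \ref{t-main}, where their
description did not use representability. Apply Lemma \ref{l-unique}(1).

(3) The motives $M^0(X_\eta)$, $M^1(X_\eta)$ and a Galois stable finite set of
divisors give a morphism $P\to M(X_\eta)$, with $P$ of curve type, which is
onto on $H^j$ for $j\le2$. Its transpose $M(X_\eta)\to P^\vee\otimes\Le^3$ is
injective on $H^j$ for $j\ge4$. Composing with powers of $\xi$, we see that
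$H^j(X_\eta)$ is carried by curves for $j\ne3$. Apply Theorem
\ref{t-lefschetz}.

(4) In codimension at most one, $\nu(X_y)\le3$ by Lemma \ref{l-nu}(2), so
$\delta(y)\le2$. In higher codimension the same bound follows from
\eqref{e-flat}. Apply Theorem \ref{t-lefschetz}.
\end{proof}

It is natural to ask whether a hypothesis on the generic fibre alone could
suffice when the other fibres have larger dimension. The following observation
shows what this would involve.

\begin{proposition}\label{p-sharp}
Let the ground field be $\CC$.
\begin{enumerate}
\item If every family with generic fibre $\PR^3$ has a relative
Chow--K\"unneth decomposition, then the K\"unneth projectors of every smooth
projective variety are classes of algebraic cycles.
\item If every flat family over $\AF^1$ whose generic fibre is a rational
fourfold has such a decomposition, then the same holds for every smooth
projective threefold.
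\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $X$ is obtained from a family by blowing up a smooth subvariety
$Y$, of codimension at least two, which lies over a closed point $y$. Then
$M(Y)\otimes\Le$, placed at $y$, is a summand of $M=M(X/B)$. The projectors of
a relative Chow--K\"unneth decomposition act on $V_y(M)$ as the projectors onto
its graded pieces. Composing them with the inclusion of this summand and the
projection onto it, we get correspondences inducing the K\"unneth projectors of
$Y$.

For (1), embed $Y$ as a proper subvariety of $\PR^n$, regarded as the
exceptional divisor of the blow-up $B'$ of $B=\AF^{n+1}$ at the origin. Let $X$
be the blow-up of $B'\times\PR^3$ along the product of $Y$ with a point.

For (2), a threefold $Y_0$ is birational to a hypersurface in $\PR^4$. By
embedded resolution and elimination of indeterminacy, it is dominated by a
smooth threefold $Y$ lying in a smooth projective rational fourfold $W$. Let
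$X$ be the blow-up of $W\times\AF^1$ along $Y\times0$. It remains to note that
$M(Y_0)$ is a summand of $M(Y)$.
\end{proof}

\end{document}
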